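\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\MDAG}{\textsf{MDAG}\xspace}
\newcommand{\MCS}{\mathit{MCS}}
\newcommand{\nx}{\mathit{next}}
\newcommand{\ID}{\mathit{ID}}
\newcommand{\occ}{\mathit{occ}}
\newcommand{\tup}[1]{\langle #1\rangle}

\title{A Quadratic DAG for Maximal Common Subsequences, and Its Optimality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two strings of length $n$ can have exponentially many \emph{Maximal Common
Subsequences} (MCSs), yet all of them can be stored as the paths of a small
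labeled DAG. The best worst-case bounds known for such a DAG are cubic:
$O(n^3\sigma)$ for the deterministic \MDAG of Conte, Grossi, Punzi and Uno,
where $\sigma$ is the alphabet size, and $O(n^3)$ for the graph of Hirota and
Sakai. In this paper we show that the right bound is $\Theta(n^2)$, for every
alphabet with at least two characters. We prove that \MDAG has at most
$4(n+1)^2$ edges, and we build it in $O(n^2)$ time. Conversely, there are binary
strings for which every DAG spelling the MCSs needs $\Omega(n^2)$ edges, even if
it is nondeterministic and its edges carry strings of any length. As a result,
quadratic preprocessing suffices for enumeration in Constant Amortized Time
(CAT), prefix search, counting, rank and select, and a shortest MCS can be found
in quadratic rather than cubic time.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A \emph{Maximal Common Subsequence} (MCS) of two strings $X$ and $Y$ is a common
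subsequence that stops being one whenever a character is inserted into it. We
write $\MCS(X,Y)$ for the set of these strings. Its longest members are the
classical \emph{Longest Common Subsequences} (LCSs), and its shorter members
record similarities that the LCSs miss. For instance, $X=\mathtt{GATC}$ and
$Y=\mathtt{ATCG}$ have $\MCS(X,Y)=\{\mathtt{ATC},\mathtt{G}\}$, and the only LCS
does not reveal that $\mathtt{G}$ is shared.

Let $n=\max\{|X|,|Y|\}$, let $\sigma$ be the alphabet size, and let
$N=|\MCS(X,Y)|$. As $N$ can be exponential in $n$, the set has to be handled
through a compact representation. Conte, Grossi, Punzi and Uno~\cite{CGPU23}
introduced one: a deterministic labeled DAG, called $\MDAG(X,Y)$, whose
source-to-sink paths spell the MCSs. Their main theorem says that it takes
$O(n^3\sigma)$ space, is built in $O(n^3\sigma\log n)$ time, and supports
listing, prefix search, rank and select. Hirota and Sakai~\cite{HS25} gave a
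different DAG with $O(n^3)$ size and construction time. To the best of our
knowledge no subcubic bound was known, whereas for LCSs the quadratic table of
Wagner and Fischer~\cite{WF74} has long been available.

In this paper we determine the worst-case cost of storing $\MCS(X,Y)$ as a DAG,
up to a constant factor. Our contributions are the following.
\begin{itemize}
\item We prove that $\MDAG(X,Y)$ has at most $4(|X|+1)(|Y|+1)$ edges, whatever
  the alphabet. It has at most $3R+2$ nodes, where $R$ is the number of pairs
  $(i,j)$ with $X[i]=Y[j]$.
\item We build it deterministically in $O(|X|\,|Y|)$ time and space.
\item We give binary strings of length $n$ for which every DAG that spells the
  MCSs has more than $n^2/144$ edges. Both bounds above are thus optimal, and
  neither nondeterminism nor compaction of paths can beat them.
\item In the same space we list all MCSs in Constant Amortized Time (CAT),
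  report the $\occ$ MCSs with prefix $P$ in $O(|P|+\occ)$ time, \emph{rank} an
  MCS $S$ in $O(|S|)$ time, and \emph{select} it in
  $O(|S|+\min\{|S|\log\sigma,\log N\})$ time. The bounds of~\cite{CGPU23} for
  the last three operations have a factor $\log\sigma$ on $|P|$ and $|S|$.
\end{itemize}

The upper bound rests on a new structural fact. Fix a prefix of $X$ and let a
prefix of $Y$ grow. A given string is an MCS of the two prefixes during an
interval of time, and we prove that any two such intervals are nested or
disjoint. This removes a factor $n$ from the number of nodes. A separate charging
argument then removes the factor $\sigma$ from the number of edges.
Section~\ref{sec:structure} describes how prefixes of MCSs are extended.
Section~\ref{sec:dag} contains the construction and the upper and lower bounds on
the size. Section~\ref{sec:ops} implements the operations and states the main
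result, Theorem~\ref{thm:main}.

We work on a RAM with words of $\Theta(\log n)$ bits and keep two cost
conventions under which the bounds of~\cite{CGPU23} are stated. First, a listing
algorithm reports each string by its change from the previous one, a sequence of
removals and additions of DAG edges, and is not charged for spelling it out.
Second, counting, rank and select handle integers as large as $N\le 2^n$, and we
charge one word for such an integer and unit time for an arithmetic operation on
it. The construction of the DAG, listing and prefix search use no long integers.

\medskip
\noindent\textbf{Related work.}\quad
Fraser, Irving and Middendorf~\cite{FIM96} introduced MCSs and computed a
shortest one in $O(n^3)$ time. Sakai~\cite{Sakai19} showed how to find some MCS
in near-linear time. Conte et al.~\cite{CGPU22} gave the first enumeration
algorithm with polynomial delay, and introduced the \emph{swings} on which \MDAG
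is based. Besides their cubic DAG, Hirota and Sakai~\cite{HS25} obtained $O(n)$
delay after $O(n^2)$ preprocessing, with a structure that is not designed for
counting or random access. The index \textsc{McDag} of Buzzega et
al.~\cite{McDag24} performs well on genomic data but comes without a worst-case
guarantee. For an unbounded number of strings, counting MCSs is \#P-complete, and
there is no output-polynomial enumeration unless
$\mathrm{P}=\mathrm{NP}$~\cite{BCKKP25}.

The DAG that we analyze is the one of~\cite{CGPU23}, and we use two ingredients
from that line of work: the update rule for swings~\cite{CGPU22}, and the fact
that swing pairs at the same position do not dominate each other~\cite{CGPU23}.
We need both for a larger class of strings, so we prove them again
(Lemmas~\ref{lem:ext} and~\ref{lem:stair}). As in~\cite{HS25}, we first build a
larger graph and then discard its dead ends.

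\medskip
\noindent\textbf{Preliminaries.}\quad
[\textit{String notation}]
The input strings are non-empty and over $\Sigma=\{1,\dots,\sigma\}$, with
$\sigma\le|X|+|Y|$. We append a new character $\$$ to both, which simply appends
$\$$ to every MCS, and let $n_X$ and $n_Y$ be the resulting lengths. Until the
end of Section~\ref{sec:size}, $X$ and $Y$ include this character. Positions
start at $1$, and $X_{\le i}$ is the prefix of length $i$. We write $P\preceq Q$
if $P$ is a subsequence of $Q$, and $P\prec Q$ if moreover $P\ne Q$. The first
position after $i$ where $X$ holds $c$ is $\nx_X(c,i)$; it is $\infty$ if there
is none, or if $i=\infty$. This function is non-decreasing in $i$. We let $x(P)$
be the least $i\ge 0$ with $P\preceq X_{\le i}$, or $\infty$ if there is none, so
that $x(Pc)=\nx_X(c,x(P))$. We define $\nx_Y$ and $y(P)$ in the same way, and set
$\min\emptyset=\infty$.

A \emph{match} is a pair $(i,j)$ with $X[i]=Y[j]$. We regard $(0,0)$ as a match,
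by imagining at position $0$ of both strings a character that occurs nowhere
else. Thus $R$ counts the matches other than $(0,0)$ and $(n_X,n_Y)$. Each
statement below has a \emph{mirror} version, obtained by exchanging $X$ and $Y$.
\quad[\textit{Graph notation}]
A path in an edge-labeled DAG \emph{spells} the concatenation of its labels. The
DAG is \emph{deterministic} if its labels are single characters and the edges
leaving each node have distinct labels.

\section{Structure of the Prefixes of MCSs}
\label{sec:structure}

In this section we introduce a class of strings that contains all prefixes of
MCSs, and show that four integers determine how such a string can be extended.

\subsection{Tight Strings and Their Swings}

For a string $P$ and finite $i\ge x(P)$, $j\ge y(P)$, let
\[
\beta_i(P)=\min\{y(Q): P\prec Q,\ x(Q)\le i\},\qquad
\alpha_j(P)=\min\{x(Q): P\prec Q,\ y(Q)\le j\}.
\]
The value $\beta_i(P)$ is at least $y(P)$ and is non-increasing in $i$. By
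definition, $P\in\MCS(X_{\le i},Y_{\le j})$ if and only if
$y(P)\le j<\beta_i(P)$.

\begin{definition}
Let $P$ be a common subsequence, with $l=x(P)$ and $m=y(P)$. We call $P$
\emph{tight} if $P\in\MCS(X_{\le l},Y_{\le m})$. In this case $t=\alpha_m(P)>l$
and $b=\beta_l(P)>m$ are the \emph{top} and \emph{bottom swing} of $P$, and
$\ID(P)=\tup{l,m,t,b}$.
\end{definition}

These are the swings of~\cite{CGPU22,CGPU23}. The empty string is tight, with
$\ID(\varepsilon)=\tup{0,0,\infty,\infty}$. Every prefix of a tight string is
tight: if $P\prec Q$, $x(Q)\le x(P)$ and $y(Q)\le y(P)$, then the same three
relations hold for $PS$ and $QS$. The MCSs are exactly the tight strings that end
with $\$$.

The next two lemmas compute $\beta_i(P)$, first for $i=x(P)$ and then for larger
$i$.

\begin{lemma}
\label{lem:move}
If $l=x(Pc)$ is finite, then $\beta_{l}(Pc)=\nx_Y(c,\beta_{l-1}(P))$.
\end{lemma}
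\begin{proof}
Let $Pc\prec Q$ with $x(Q)\le l$, and write $Q=Q'e$ for a character $e$. Since
$x(Q')<l$, the string $Q'$ does not contain $Pc$. Hence $e=c$ and $P\prec Q'$.
Conversely, if $P\prec Q'$ and $x(Q')\le l-1$, then $Pc\prec Q'c$ and
$x(Q'c)\le l$, because $X[l]=c$. The claim follows from
$y(Q'c)=\nx_Y(c,y(Q'))$ and the monotonicity of $\nx_Y$.
\end{proof}

In particular, a finite swing of $P$ is a position holding the last character of
$P$. For a match $(l,m)$, let $l^+=\nx_X(X[l],l)$ and $m^+=\nx_Y(Y[m],m)$. Every
tight string with $\ID$ equal to $\tup{l,m,t,b}$ then satisfies
\begin{equation}
\label{eq:plus}
t\ge l^+\qquad\text{and}\qquad b\ge m^+ .
\end{equation}

\begin{lemma}
\label{lem:stay}
Let $P$ be tight, $\ID(P)=\tup{l,m,t,b}$, and $l\le i\le n_X$. If $i\ge t$ then
$\beta_i(P)=m$. If $i<t$ then
\[
\beta_i(P)=\min\Bigl\{\,b,\ \min_{l<h\le i}\nx_Y(X[h],m)\Bigr\}.
\]
\end{lemma}
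\begin{proof}
If $i\ge t$, some $Q\succ P$ has $x(Q)\le i$ and $y(Q)\le m$, so $\beta_i(P)=m$.
Let $i<t$. We have $\beta_i(P)\le\beta_l(P)=b$, and taking $Q=P\,X[h]$ shows that
$\beta_i(P)\le\nx_Y(X[h],m)$ for $l<h\le i$. For the other direction, take
$Q\succ P$ with $h=x(Q)\le i$. If $h=l$ then $y(Q)\ge b$. Otherwise $l<h<t$, so
$y(Q)>m$ by the definition of $t$. As $Q$ ends with $X[h]$, this gives
$y(Q)\ge\nx_Y(X[h],m)$.
\end{proof}

\subsection{Extending a Tight String}

Fix a match $(l,m)$. Among the matches $(i,j)$ with $i>l$ and $j>m$, consider
those that are minimal in the coordinatewise order. They form a list
\[
L(l,m)=(l_1,m_1),\dots,(l_K,m_K),\qquad l_1<\dots<l_K,\quad m_1>\dots>m_K,
\]
and we set $m_0=l_{K+1}=\infty$. Each entry has the form
$(\nx_X(c,l),\nx_Y(c,m))$ for a character $c$. A finite pair $(l',m')$ of this
form is an entry if and only if no match $(i,j)$ has $l<i<l'$ and $m<j<m'$.

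\begin{lemma}
\label{lem:ext}
Let $P$ be tight and $\ID(P)=\tup{l,m,t,b}$. Then $Pc$ is tight if and only if
$c=X[l_k]$ for an entry $(l_k,m_k)$ of $L(l,m)$ with $l_k\le t$ and $m_k\le b$.
In this case
\[
\ID(Pc)=\bigl\langle\, l_k,\ m_k,\ \nx_X(c,\min\{t,l_{k+1}\}),\
\nx_Y(c,\min\{b,m_{k-1}\})\,\bigr\rangle .
\]
\end{lemma}
\begin{proof}
Let $l'=\nx_X(c,l)$ and $m'=\nx_Y(c,m)$. Both sides of the equivalence require
these to be finite, so assume they are. The string $Pc$ is tight if and only if
$\beta_{l'}(Pc)>m'$, which by Lemma~\ref{lem:move} means
$\beta_{l'-1}(P)\ge m'$. By Lemma~\ref{lem:stay}, this holds if and only if
$l'\le t$, $m'\le b$, and $\nx_Y(X[h],m)\ge m'$ for all $l<h<l'$. The last
condition says that $(l',m')$ is an entry $(l_k,m_k)$ of $L(l,m)$. In that case
$\min_{l<h<l_k}\nx_Y(X[h],m)=m_{k-1}$, and the same two lemmas give the bottom
swing. The mirror argument gives the top swing.
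\end{proof}

\section{Quadratic-Size \MDAG}
\label{sec:dag}

We define \MDAG as a subgraph of a DAG $H$ in Section~\ref{sec:def}, and build
both in Section~\ref{sec:build}, in time $O(n_Xn_Y)$ plus the size of $H$. We
prove the non-crossing property in Section~\ref{sec:spans} and use it to bound
the size of $H$ in Section~\ref{sec:size}. The lower bound is in
Section~\ref{sec:lower}.

\subsection{Defining \MDAG through Tight Strings}
\label{sec:def}

\begin{definition}
The nodes of $H$ are the distinct quadruples $\ID(P)$ of the tight strings $P$.
Whenever $Pc$ is tight, $H$ has an edge with label $c$ from $\ID(P)$ to
$\ID(Pc)$. The \emph{source} is $s=\tup{0,0,\infty,\infty}$ and the \emph{sink}
is $z=\tup{n_X,n_Y,\infty,\infty}$. We let $\MDAG(X,Y)$ be the subgraph induced
by the nodes from which $z$ can be reached.
\end{definition}

The first coordinate increases along edges, so $H$ is acyclic. By
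Lemma~\ref{lem:ext}, the extensions of $P$ and their quadruples depend only on
$\ID(P)$. Hence $H$ is deterministic, and its paths from $s$ spell exactly the
tight strings. A tight string ends with $\$$ if and only if its $\ID$ is $z$, so
the $sz$-paths correspond one-to-one to the MCSs. The nodes of \MDAG are the
quadruples of the prefixes of MCSs. This is the DAG defined in~\cite{CGPU23}, up
to the numbering of positions and our use of $\infty$ for a missing swing.

\subsection{Row-by-Row Construction of \MDAG}
\label{sec:build}

By symmetry we may assume here that $n_X\le n_Y$. We tabulate $\nx_X(c,\cdot)$
and $\nx_Y(c,\cdot)$ for the at most $n_X$ characters of $X$, in $O(n_Xn_Y)$
time. For any other character, $\nx_X$ is $\infty$ and $\nx_Y$ is never needed.

\begin{lemma}
\label{lem:lists}
The lists $L(l,m)$, over all matches $(l,m)$, have total length at most
$2n_Xn_Y$ and can be computed in $O(n_Xn_Y)$ time.
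\end{lemma}
\begin{proof}
The list of $(n_X,n_Y)$ is empty; consider any other match $(l,m)$. Each entry
has $l_k\le l^+$ or $m_k\le m^+$, since otherwise $(l^+,m^+)$ would be a smaller
match. The \emph{$X$-scan} visits $i=l+1,\dots,\min\{l^+,n_X\}$, and keeps
$(i,\nx_Y(X[i],m))$ when the second coordinate is finite and smaller than at all
earlier steps. It finds exactly the entries with $l_k\le l^+$, which form a
prefix of the list. The mirror \emph{$Y$-scan} finds the entries with
$m_k\le m^+$, which form a suffix. We merge the two in linear time.

Charge step $i$ of the $X$-scan to the pair $(i,m)$, where $1\le i\le n_X$ and
$0\le m<n_Y$. This pair determines $l$, as the last position before $i$ where $X$
holds $Y[m]$. So all $X$-scans together take at most $n_Xn_Y$ steps, and so do
all $Y$-scans.
\end{proof}

With each list we store the number $k^*$ of its entries with $l_k\le l^+$. We
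start from $s$ and generate $H$ by \emph{rows}, that is, by increasing first
coordinate. An edge waits in the bucket of the row of its head until that row is
processed. For $l=0,1,\dots,n_X$ we do the following.
\begin{enumerate}
\item If $l>0$, radix sort the edges in bucket $l$ by the last three coordinates
  of their heads, and create one node for each distinct head.
\item For each node $\tup{l,m,t,b}$ of row $l$, scan $L(l,m)$ downwards from
  index $k^*$ while $m_k\le b$, and upwards from index $k^*+1$ while $l_k\le t$.
  For each accepted entry, compute the head of the edge by Lemma~\ref{lem:ext}
  and put the edge in its bucket.
\end{enumerate}
At the end, a backward search from $z$ identifies the nodes of \MDAG.

\begin{lemma}
\label{lem:build}
The procedure builds $H$ and $\MDAG(X,Y)$ in $O(n_Xn_Y+|E(H)|)$ time and space.
Within the same bounds, the edge of \MDAG with a given tail and label can be made
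accessible in $O(1)$ worst-case time.
\end{lemma}
\begin{proof}
By~\eqref{eq:plus}, the entries with $k\le k^*$ satisfy $l_k\le l^+\le t$, and
those with $k>k^*$ satisfy $m_k\le m^+\le b$. As the list is monotone in both
coordinates, Step~2 accepts exactly the entries with $l_k\le t$ and $m_k\le b$.
By Lemma~\ref{lem:ext} these give the outgoing edges of the node, and they are
found in constant time each, plus constant time for the node. Step~1 takes
$O(n_Y)$ time per row and constant time per edge. Every node other than $s$ has
an incoming edge, so the stated bound follows.

For the second claim, when the $X$-scan of $(l,m)$ keeps an entry $(l_k,m_k)$, we
write $k$ in cell $(l_k,m)$ of a table. No other $X$-scan visits this cell. The
$Y$-scans fill a second table in the mirror way. Given a node $\tup{l,m,t,b}$ and
a character $c$, we compute $l'=\nx_X(c,l)$ and $m'=\nx_Y(c,m)$; there is no edge
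unless both are finite. We read cell $(l',m)$ of the first table if $l'\le l^+$,
and otherwise cell $(l,m')$ of the second table if $m'\le m^+$. This returns the
index of $(l',m')$ in $L(l,m)$ whenever it is an entry. The indices accepted in
Step~2 are consecutive, so each node keeps its edges in an array addressed by
index, with the discarded edges marked.
\end{proof}

\subsection{Spans Do Not Cross}
\label{sec:spans}

Let $0\le i\le n_X$. If $x(P)\le i$ and $y(P)<\beta_i(P)$, we call the interval
$[y(P),\beta_i(P))$ the \emph{span of $P$ in row $i$}. It describes the values of
$j$ for which $P\in\MCS(X_{\le i},Y_{\le j})$. A string that has a span is tight,
because $\beta_i(P)$ is non-increasing in $i$. Each node $\tup{l,m,t,b}$ of $H$
gives a span $[m,b)$ in row $l$. The only span in row $0$ is $[0,\infty)$.

\begin{example}
Let $X$ start with $\mathtt{ACG}$ and let $Y=\mathtt{GCAGC}\$$. In row $3$, the
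strings $\varepsilon$, $\mathtt{G}$, $\mathtt{C}$, $\mathtt{A}$ have spans
$[0,1)$, $[1,4)$, $[2,4)$, $[3,4)$. Both $\mathtt{AG}$ and $\mathtt{CG}$ have
span $[4,\infty)$, and $\mathtt{AC}$ has span $[5,\infty)$.
\end{example}

Every span arises from a span in the previous row, in one of two ways.

\begin{lemma}
\label{lem:step}
Let $i\ge1$ and $d=X[i]$, and let $P$ have span $J$ in row $i$.
\begin{itemize}
\item \emph{(Stay)} If $x(P)<i$, then $P$ has a span $[\mu,\gamma)$ in row $i-1$,
  and $J=[\mu,\min\{\gamma,\nx_Y(d,\mu)\})$.
\item \emph{(Move)} If $x(P)=i$, then $P=P_0d$, the string $P_0$ has a span
  $[\mu,\gamma)$ in row $i-1$, and $J=[\nx_Y(d,\mu),\nx_Y(d,\gamma))$.
\end{itemize}
\end{lemma}
\begin{proof}
In the first case $\beta_{i-1}(P)\ge\beta_i(P)>y(P)$. By Lemma~\ref{lem:stay},
$i$ is smaller than the top swing of $P$, and the formula in that lemma applies
to both $i-1$ and $i$. In the second case the formula for $J$ is
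Lemma~\ref{lem:move}, and $\mu<\gamma$ because $J$ is not empty.
\end{proof}

\begin{theorem}[Non-crossing]
\label{thm:laminar}
No row contains two spans $[m_1,b_1)$ and $[m_2,b_2)$ with $m_1<m_2<b_1<b_2$.
\end{theorem}
\begin{proof}
We use induction on the row, the case of row $0$ being trivial. Suppose that row
$i$ contains two such spans, and that they arise from $[\mu_1,\gamma_1)$ and
$[\mu_2,\gamma_2)$ in row $i-1$. Let $d=X[i]$ and $f=\nx_Y(d,\cdot)$.

A span obtained by a stay has no occurrence of $d$ strictly between its
endpoints. The finite endpoints of a span obtained by a move are occurrences of
$d$. Now $m_2$ lies strictly inside the first span and $b_1$ lies strictly inside
the second. So the two spans come from two moves or from two stays.

For two moves, $f(\mu_1)<f(\mu_2)<f(\gamma_1)<f(\gamma_2)$, and monotonicity
gives $\mu_1<\mu_2<\gamma_1<\gamma_2$. For two stays, $\mu_1=m_1$ and
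$\mu_2=m_2$. From $m_1<m_2<b_1\le f(m_1)$ we get $f(m_1)=f(m_2)\ge b_2>b_1$. Thus
$b_1=\min\{\gamma_1,f(m_1)\}$ equals $\gamma_1$, and
$\mu_1<\mu_2<\gamma_1<b_2\le\gamma_2$. Both cases contradict the inductive
hypothesis.
\end{proof}

We can now extend the non-domination property of~\cite[Section~3.3]{CGPU23} from
the nodes of \MDAG to all nodes of $H$.

\begin{lemma}
\label{lem:stair}
There are no two nodes $\tup{l,m,t,b}$ and $\tup{l,m,t',b'}$ of $H$ with $t<t'$
and $b<b'$.
\end{lemma}
\begin{proof}
Take a counterexample with $l$ minimum. Then $l>0$, and the two nodes are
$\ID(Pc)$ and $\ID(P'c)$ with $c=X[l]$. Let $\ID(P)=\tup{l_0,m_0,t_0,b_0}$ and
$\ID(P')=\tup{l_0',m_0',t_0',b_0'}$. By Lemma~\ref{lem:step}, $P$ and $P'$ have
spans $[m_0,\gamma)$ and $[m_0',\gamma')$ in row $l-1$, with $b=\nx_Y(c,\gamma)$
and $b'=\nx_Y(c,\gamma')$. From $m<b<b'$ we get $m\le\gamma<\gamma'$. As $m_0$
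and $m_0'$ are both smaller than $m$, Theorem~\ref{thm:laminar} forces
$m_0'\le m_0$. The mirror argument, which uses $t<t'$, gives $l_0'\le l_0$.

Suppose that $l_0'<l_0$. The value $\gamma$ is finite. By Lemma~\ref{lem:stay},
it is either $b_0$, a position where $Y$ holds $X[l_0]$, or $\nx_Y(X[h],m_0)$
with $l_0<h<l$. In both cases $Y[\gamma]=X[h]$ for some $h$ with $l_0'<h<l$.
Since $\gamma>m_0\ge m_0'$, Lemma~\ref{lem:stay} applied to $P'$ yields
$\gamma'\le\nx_Y(X[h],m_0')\le\gamma$, a contradiction. So $l_0'=l_0$, and by the
mirror argument $m_0'=m_0$.

Both edges therefore use the same entry of the same list $L(l_0,m_0)$. For a
fixed entry, the new top and bottom swings in Lemma~\ref{lem:ext} are
non-decreasing functions of the old top and bottom swings, respectively. Hence
$t_0<t_0'$ and $b_0<b_0'$, against the minimality of $l$.
\end{proof}

\begin{corollary}
\label{cor:stair}
Let $U$ be a non-empty set of nodes of $H$ with the same first two coordinates,
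having $T$ distinct top swings and $B$ distinct bottom swings. Then
$|U|\le 1+(T-1)+(B-1)$.
\end{corollary}
\begin{proof}
Sort $U$ by increasing top swing, breaking ties by decreasing bottom swing. By
Lemma~\ref{lem:stair} the bottom swings are then non-increasing. So each node
after the first has a top swing or a bottom swing that was not seen before.
\end{proof}

\subsection{Quadratic Number of Nodes and Edges}
\label{sec:size}

Call a triple $(l,m,b)$ \emph{inner} if $H$ has nodes $\tup{l,m,\cdot,b}$ and
$\tup{l,m,\cdot,b'}$ with $b'>b$. \emph{Mirror inner} triples $(l,m,t)$ are
defined in the same way from top swings. In Corollary~\ref{cor:stair}, all bottom
swings of $U$ but the largest give inner triples, and all top swings but the
largest give mirror inner triples. It is therefore enough to count these.

\begin{lemma}
\label{lem:inner}
If $(l,m,b)$ is inner and $[\mu,b)$ is a span in row $l$, then $\mu\ge m$. In
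particular, an inner triple is determined by $l$ and $b$.
\end{lemma}
\begin{proof}
Row $l$ has a span $[m,b')$ with $b'>b$. If $\mu<m$, then $\mu<m<b<b'$
contradicts Theorem~\ref{thm:laminar}. For two inner triples $(l,m,b)$ and
$(l,\tilde m,b)$, we obtain both $\tilde m\ge m$ and $m\ge\tilde m$.
\end{proof}

For an inner triple, $b$ is finite, so $(l,b)$ is one of the $R$ matches other
than $(0,0)$ and $(n_X,n_Y)$. Hence there are at most $R$ inner triples. This
will bound the nodes, but not the edges, since a node can have many outgoing
edges. For those we need the following lemma. We say that a triple $(l,m,b)$
\emph{enters column $m'$} if $H$ has an edge from a node $\tup{l,m,\cdot,b}$ to a
node $\tup{\cdot,m',\cdot,\cdot}$.

\begin{lemma}
\label{lem:column}
For each $m'$ with $1\le m'\le n_Y$, at most $n_X$ inner triples enter column
$m'$.
\end{lemma}
\begin{proof}
Let $c=Y[m']$ and $j=m'-1$. Put $q_0=\infty$ and $q_i=\nx_Y(X[i],j)$ for
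$1\le i\le n_X$. We assign to each inner triple that enters column $m'$ a
\emph{date} in $\{0,\dots,n_X-1\}$, and show that no two triples get the same
date.

\smallskip\noindent\emph{The date of a triple.}
Let $(l,m,b)$ be such a triple, and let $l'=\nx_X(c,l)$. By Lemma~\ref{lem:ext}
we have $m\le j<b$, and $(l',m')$ is an entry of $L(l,m)$. By the minimality of
this entry,
\begin{equation}
\label{eq:empty}
\text{no character } X[i] \text{ with } l<i\le l' \text{ occurs in } Y
\text{ at a position in } \{m+1,\dots,j\}.
\end{equation}
Choose a tight string $P$ with $\ID(P)=\tup{l,m,\cdot,b}$. Applying
Lemma~\ref{lem:step} repeatedly, from row $l$ down to row $0$, we get a
\emph{history} of spans $[\mu_i,\gamma_i)$ in rows $i=0,\dots,l$. It starts with
$[0,\infty)$ and ends with $[m,b)$. Step $i$, from row $i-1$ to row $i$, is a
stay or a move, and step $l$ is a move if $l>0$. Moreover
$\mu_0\le\dots\le\mu_l\le j$. The date $\tau$ is the largest $i\le l$ with
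$\gamma_i=q_i$. It exists because $\gamma_0=q_0$, and $\tau\le l<n_X$.

\smallskip\noindent\emph{The date determines the later right endpoints.}
We claim that $\gamma_i>j$ for $\tau\le i\le l$, and that for $\tau<i\le l$
\begin{equation}
\label{eq:forced}
\gamma_i=\begin{cases}
\gamma_{i-1} & \text{if } \gamma_{i-1}<q_i,\\
\nx_Y(X[i],\gamma_{i-1}) & \text{if } \gamma_{i-1}\ge q_i .
\end{cases}
\end{equation}
We use downward induction, starting from $\gamma_l=b>j$. Let $i>\tau$ with
$\gamma_i>j$, and let $d=X[i]$. Note that $\gamma_i\ne q_i$.
\begin{itemize}
\item If step $i$ is a stay, then
  $\gamma_i=\min\{\gamma_{i-1},\nx_Y(d,\mu_{i-1})\}$, so both terms exceed $j$.
  As $\mu_{i-1}\le j$, the second term equals $q_i$. Hence
  $j<\gamma_i=\gamma_{i-1}<q_i$.
\item If step $i$ is a move, then $\gamma_i=\nx_Y(d,\gamma_{i-1})$ is $\infty$ or
  an occurrence of $d$ after $j$. Hence $\gamma_i>q_i$, so $q_i$ is an occurrence
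  of $d$, and necessarily $\gamma_{i-1}\ge q_i>j$.
\end{itemize}
This proves the claim. The rule~\eqref{eq:forced} and the initial value
$\gamma_\tau=q_\tau$ depend neither on $P$ nor on the left endpoints.

\smallskip\noindent\emph{Dates are distinct.}
Let $(\tilde l,\tilde m,\tilde b)$ be an inner triple that enters column $m'$ and
also has date $\tau$, with history $[\tilde\mu_i,\tilde\gamma_i)$. By symmetry
assume $\tilde l\ge l$. The claim gives $\tilde\gamma_l=\gamma_l=b$. If
$\tilde l=l$, then $\tilde b=b$ and the two triples coincide by
Lemma~\ref{lem:inner}.

Suppose that $\tilde l>l$. The second history has the span $[\tilde\mu_l,b)$ in
row $l$, so $\tilde\mu_l\ge m$ by Lemma~\ref{lem:inner}. Let $i>l$ be its first
move after row $l$, which exists because step $\tilde l$ is a move. Then $Y$
holds $X[i]$ at position $\tilde\mu_i$, and $m\le\tilde\mu_l<\tilde\mu_i\le j$.
By~\eqref{eq:empty} we have $i>l'$. So $\tau<l'<\tilde l$, and step $l'$ of the
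second history is a stay, with character $X[l']=c$. Therefore
\[
j<\tilde\gamma_{l'}\le\nx_Y(c,\tilde\mu_{l'-1})\le m'=j+1 .
\]
Thus $\tilde\gamma_{l'}=m'=q_{l'}$, and the date of the second triple is at least
$l'>\tau$. This is a contradiction.
\end{proof}

\begin{theorem}
\label{thm:size}
The DAG $H$, and hence $\MDAG(X,Y)$, has at most $3R+2$ nodes and at most
$4n_Xn_Y$ edges.
\end{theorem}
\begin{proof}
Group the nodes other than $s$ and $z$ by their first two coordinates. There are
at most $R$ groups, at most $R$ inner triples, and at most $R$ mirror inner
triples. Summing Corollary~\ref{cor:stair} over the groups gives at most $3R$
such nodes.

Group the edges by the first two coordinates $(l,m)$ of the tail and $(l',m')$ of
the head. By Lemma~\ref{lem:ext}, $(l',m')$ is an entry of $L(l,m)$, so by
Lemma~\ref{lem:lists} there are at most $2n_Xn_Y$ groups. The edges in a group
have the same label and thus distinct tails, and we apply
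Corollary~\ref{cor:stair} to these tails. The term $B-1$ is at most the number of
inner triples $(l,m,\cdot)$ that enter column $m'$. A group is determined by $l$,
$m$ and $m'$, so by Lemma~\ref{lem:column} these terms sum to at most $n_Xn_Y$.
By the mirror argument, so do the terms $T-1$. The total is at most $4n_Xn_Y$.
\end{proof}

\subsection{A Matching Lower Bound}
\label{sec:lower}

We now drop the end marker. Let us say that a DAG with a source and a sink
\emph{represents} $\MCS(X,Y)$ if this is the set of strings spelled by its
source-to-sink paths. Labels may be arbitrary strings, including the empty one,
and a string may be spelled by several paths. This covers \MDAG, with $\$$
erased, both before and after the compaction of unary paths. The proof starts
with the splicing argument familiar from fooling sets~\cite{GS96}, and handles
long labels by averaging.

\begin{theorem}
\label{thm:lower}
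Let $h\ge1$, $X=(\mathtt{01})^{6h}$ and $Y=(\mathtt{001})^{4h}$, so that both
strings have length $n=12h$. Every DAG that represents $\MCS(X,Y)$ has at least
$h(h+1)>n^2/144$ edges.
\end{theorem}
\begin{proof}
Let $\mathcal Z$ be the set of concatenations, in any order, of $2h$ \emph{short}
blocks $\mathtt{01}$ and $2h$ \emph{long} blocks $\mathtt{001}$. Each block fits
in one period of $Y$. A short block fits in one period of $X$, and a long block
in two. So each $Z\in\mathcal Z$ is a common subsequence, with $6h$ zeros and
$4h$ ones. No common subsequence has more zeros than $X$ or more ones than $Y$,
and thus $\mathcal Z\subseteq\MCS(X,Y)$.

Fix a path spelling each $Z\in\mathcal Z$. Suppose that two of these paths share
a node, which splits their strings as $PS$ and $P'S'$. Then $PS'$ and $P'S$ are
also spelled, so each has at most $6h$ zeros and at most $4h$ ones. Together they
have $12h$ zeros and $8h$ ones, so all these bounds are attained, and $P$ and
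$P'$ have equally many zeros and equally many ones. Consequently, on the fixed
paths, the numbers of zeros and ones read before an edge $e$ depend only on $e$.

Draw $Z\in\mathcal Z$ at random as follows. Choose $\rho$ uniformly in
$\{0,\dots,h\}$, and start with $\rho$ long blocks followed by $h-\rho$ short
ones. Choose blocks $h+1,\dots,2h$ uniformly and independently of everything
else. Complete the string to a member of $\mathcal Z$, which is possible since at
most $2h$ blocks of each kind have been used. Let $\zeta_i$ be the number of
zeros before the $i$th one of $Z$.

For an edge $e$ of a fixed path, consider the indices $i\in\{h+1,\dots,2h\}$ such
that the $i$th one of the string is in the label of $e$. They depend only on $e$
and are consecutive, say $a+1,\dots,a+\kappa_e$. Let $\kappa_e\ge1$. If the path
of $Z$ uses $e$, then $\zeta_{a+1},\dots,\zeta_{a+\kappa_e}$ take values
determined by $e$. Their differences prescribe $\kappa_e-1$ of the independent
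blocks, an event of probability at most $2^{1-\kappa_e}$. Given all the
independent blocks, $\zeta_{a+1}$ is $\rho$ plus a constant, so it takes its
prescribed value with probability at most $1/(h+1)$. On every fixed path the
numbers $\kappa_e$ add up to $h$. Taking expectations, and using
$\kappa2^{1-\kappa}\le1$ for all integers $\kappa\ge1$, we get
\[
h=\sum_e\kappa_e\Pr[\text{the path of $Z$ uses }e]
\le\sum_e\frac{\kappa_e2^{1-\kappa_e}}{h+1}\le\frac{|E|}{h+1},
\]
where $E$ is the edge set of the DAG.
\end{proof}

\section{Operations on \MDAG}
\label{sec:ops}

By Lemma~\ref{lem:build} and Theorem~\ref{thm:size}, we can build \MDAG with
constant-time access to its edges in $O(|X|\,|Y|)$ time. One counting sort of all
edges then orders the outgoing edges of each node by label, with $\$$ smallest.
The algorithms below follow those of~\cite{CGPU23}. We check that their auxiliary
data fit in the new bounds, and we speed up the three queries.

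\subsection{CAT Listing and Prefix Search}

For a node $u$, let $\mathit{skip}(u)=u$ if $u=z$ or $u$ has at least two
outgoing edges. Otherwise let $\mathit{skip}(u)=\mathit{skip}(v)$, where $v$ is
the only out-neighbor of $u$. These pointers are computed in reverse topological
order. An edge $(u,v)$, together with the unary path from $v$ to
$\mathit{skip}(v)$, acts as one compacted edge. Its label is identified by
$(u,v)$ and is never copied, so compaction takes constant space per node.

To list the $uz$-paths in lexicographic order, we explore the compacted edges
depth-first from $\mathit{skip}(u)$, in order of label. Every leaf of the
recursion tree is a solution, and every internal node has at least two children.
The time is therefore linear in the number of solutions. Taking $u=s$ lists
$\MCS(X,Y)$. For a prefix query $P$, we first follow $P$ from $s$ in $O(|P|)$
time, and then list from the node reached, if there is one.

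\subsection{Counting, Ranking, and Selecting}

Let $p(u)$ be the number of $uz$-paths, so that $p(s)=N$. These numbers are
computed with one addition per edge. The edges $(u,v)$ leaving $u$, in order of
label, divide $\{1,\dots,p(u)\}$ into consecutive \emph{ranges} of sizes $p(v)$.
Each edge stores its \emph{offset}, the total size of the ranges before its own.
The rank of an MCS $S$ is one plus the sum of the offsets along its path, and is
found in $O(|S|)$ time.

To select the $i$th MCS, we start at $s$, follow the edge whose range contains
$i$, subtract its offset from $i$, and repeat until we reach $z$. To find that
edge we use a guide table~\cite{CA74}, with the telescoping analysis of biased
search~\cite{BST85}. If $u$ has out-degree $d\ge1$, we cut $\{1,\dots,p(u)\}$
into at most $d$ buckets of width $\lceil p(u)/d\rceil$, the last one possibly
shorter. For each bucket we store the two edges whose ranges contain its first
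and its last element. One merge builds this table in $O(d)$ time.

A query tries the two edges stored for the bucket of $i$. If both fail, it runs a
binary search on the offsets, in $O(\log d)$ time. In that case the range of the
correct edge $(u,v)$ lies strictly inside the bucket, so $p(v)<p(u)/d$ and
$\log d<\log(p(u)/p(v))$. The terms $\log(p(u)/p(v))$ are non-negative and add up
to $\log N$ along the path. Since also $d\le\sigma+1$, selecting $S$ takes
$O(|S|+\min\{|S|\log\sigma,\log N\})$ time.

We have proved our main result, under the cost conventions of
Section~\ref{sec:intro}.

\begin{theorem}
\label{thm:main}
Let $X$ and $Y$ be strings over an alphabet of size $\sigma$, and let
$N=|\MCS(X,Y)|$. Then $\MDAG(X,Y)$ has at most $4(|X|+1)(|Y|+1)$ edges. In
$O(|X|\,|Y|)$ deterministic time and space we can build it, compute $N$, and
prepare it for the following operations, all with respect to lexicographic order:
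\begin{itemize}
\item list $\MCS(X,Y)$ in $O(N)$ time, that is, in Constant Amortized Time;
\item given $P$, list the $\occ$ MCSs with prefix $P$ in $O(|P|+\occ)$ time;
\item given an MCS $S$, return its rank in $O(|S|)$ time;
\item given $1\le i\le N$, return the $i$th MCS $S$ in
  $O(|S|+\min\{|S|\log\sigma,\log N\})$ time.
\end{itemize}
For strings of length at most $n$ and every $\sigma\ge2$, the size and the
construction time $O(n^2)$ are optimal in the worst case among all DAGs that
represent $\MCS(X,Y)$.
\end{theorem}

A shortest $sz$-path of \MDAG spells a shortest MCS, and is found by
breadth-first search. This improves the cubic bound of Fraser, Irving and
Middendorf~\cite{FIM96}.

\begin{corollary}
A shortest MCS of $X$ and $Y$ can be computed in $O(|X|\,|Y|)$ time.
\end{corollary}

\section{Conclusions}

We have shown that the maximal common subsequences of two strings of length $n$
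can be stored in a deterministic DAG with $O(n^2)$ edges, built in $O(n^2)$ time
on any alphabet, and that no DAG does better in the worst case. Indexing all MCSs
thus costs asymptotically the same as filling the classical table for the LCS.
Our lower bound concerns DAGs, and leaves open whether another kind of structure
can answer the same queries equally fast in subquadratic space. It would also be
interesting to know whether the non-crossing property has a counterpart for three
or more strings.

\end{document}
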